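\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dvr}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\e}{\mathbf{e}}

\title[Sharp interface and saturation limits for magnetic fluids]{Sharp interface and saturation limits of a diffuse interface model for magnetic fluids with unmatched densities}
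\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalousek, Mitra and Schl\"omerkemper constructed global weak solutions of a diffuse interface model for two magnetic fluids with different densities. The model contains two regularizations: an interface of thickness $\eta$, and a penalty of strength $\alpha^{-2}$ in place of the saturation constraint $|M|=1$. We remove both, in three dimensions and globally in time. Weak solutions with bounded energy converge along subsequences to a solution of the limit problem when $\eta\to0$, when $\alpha\to0$, and when both vanish at any relative rate. The limit satisfies the balances of momentum, magnetization and mass without defect measures. At a sharp interface it satisfies a magnetic Gibbs--Thomson law in the sense of varifolds. This yields global varifold solutions of the free boundary problem for two saturated magnetic fluids, for arbitrary data of finite energy.
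\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain of class $C^2$, let $T>0$ and $Q_T=\Omega\times(0,T)$. Two viscous incompressible magnetic fluids in $\Omega$ are described by the velocity $v$, the magnetization $M:Q_T\to\R^3$, the order parameter $\phi$ and the chemical potential $\mu$. We consider the model of \cite{KMS}, with the mixing energy scaled so that the surface tension is of order one:
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t(\rho v)+\dvr(v\otimes b)-\dvr(2\nu(\phi)\D v)+\nabla p=F-\phi\nabla\mu,\qquad\dvr v=0,\\
&\partial_tM+(v\cdot\nabla)M=H,\qquad H=\dvr(\xi(\phi)\nabla M)+\xi(\phi)\Lambda_\alpha(M)M,\\
&\partial_t\phi+v\cdot\nabla\phi=\Delta\mu,\qquad \mu=-\eta\Delta\phi+\eta^{-1}\Psi'(\phi)+\xi'(\phi)e_\alpha(M),\\
&v=0,\quad\partial_nM=0,\quad\partial_n\phi=\partial_n\mu=0\quad\text{on }\partial\Omega\times(0,T).
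\end{aligned}\right.
\end{equation}
The density, the mass flux and the magnetic force are
\[
\rho=\tfrac{\tilde\rho_1+\tilde\rho_2}{2}+\tfrac{\tilde\rho_2-\tilde\rho_1}{2}\phi,\qquad
b=\rho v-\tfrac{\tilde\rho_2-\tilde\rho_1}{2}\nabla\mu,\qquad F_i=-H\cdot\partial_iM,
\]
so that $\partial_t\rho+\dvr b=0$. For $\alpha>0$ we put
\[
e_\alpha(M)=\tfrac12|\nabla M|^2+\tfrac1{4\alpha^2}(1-|M|^2)^2,\qquad\Lambda_\alpha(M)=\alpha^{-2}(1-|M|^2).
\]
The value $\alpha=0$ stands for $|M|=1$, $e_0(M)=\frac12|\nabla M|^2$ and $\Lambda_0(M)=|\nabla M|^2$.

The existence theorem of \cite{KMS} concerns fixed $\alpha,\eta>0$. The purpose of this article is to pass to the saturated magnetization, $\alpha=0$, and to the sharp interface, $\eta=0$. We state the result in Section~\ref{sec:main} and explain its proof in Section~\ref{sec:ideas}. Section~\ref{sec:phys} describes the limit problem, and Section~\ref{sec:bib} discusses earlier work.

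\subsection{Functional framework and main result}\label{sec:main}

\subsubsection{Functional settings}
We write $L^2_{\dvr}$ and $W^{1,2}_{0,\dvr}$ for the closures of the solenoidal fields in $C_c^\infty(\Omega)$, $\mathbb P$ for the Leray projector, and $V=W^{1,2}_{0,\dvr}\cap W^{2,2}(\Omega)$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $C_w$ denotes weak continuity in time. We use $(v\otimes b):\nabla\psi=v_ib_j\partial_j\psi_i$ and $(\nabla M\odot\nabla M)_{ij}=\partial_iM\cdot\partial_jM$. The symbol $u^r$ denotes the spatial mollification of $u$ with a fixed nonnegative radial kernel supported in $B_r$. For $\eta>0$ the free energy density and the stress are
\[
\E=\xi(\phi)e_\alpha(M)+\tfrac\eta2|\nabla\phi|^2+\tfrac1\eta\Psi(\phi),\qquad
\T=\xi(\phi)\nabla M\odot\nabla M+\eta\nabla\phi\otimes\nabla\phi-\E\I .
\]
The magnetic part of the stress is $\mathbb S_\alpha=\xi(\phi)(\nabla M\odot\nabla M-e_\alpha(M)\I)$.

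\subsubsection{Convergence of weak solutions}
\begin{assumption}\label{ass}
The constants $\tilde\rho_1,\tilde\rho_2$ and the functions $\xi,\nu\in C^1([-1,1])$ are positive. The potential $\Psi\in C([-1,1])\cap C^3((-1,1))$ is nonnegative and vanishes exactly at two points $-1<\phi_-<\phi_+<1$. Moreover $\Psi''>0$ on $(-1,\phi_-]\cup[\phi_+,1)$, and $\Psi'(s)\to\pm\infty$ as $s\to\pm1$. We set $\sigma=\int_{\phi_-}^{\phi_+}\sqrt{2\Psi}$.
\end{assumption}
The logarithmic double well potential satisfies this after addition of a constant.

\begin{definition}\label{def}
Let $\alpha,\eta\in[0,1]$. A \emph{weak solution with energy bound $E_0$} consists of
\begin{gather*}
v\in C_w([0,T];L^2_{\dvr})\cap L^2(0,T;W^{1,2}_{0,\dvr}),\qquad M\in C_w([0,T];W^{1,2}(\Omega)),\\
\phi\in C([0,T];L^2(\Omega)),\qquad\mu\in L^2(0,T;W^{1,2}(\Omega)),\qquad H\in L^2(Q_T),
\end{gather*}
with $|\phi|\le1$, $|M|\le1$, and $|M|=1$ if $\alpha=0$, such that the following holds.

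(a) For $\psi_1\in C^1_c((0,T);V)$ and $\psi_2,\psi_3\in C^1_c((0,T);W^{1,2}(\Omega))$,
\begin{equation}\label{weak}
\begin{gathered}
\int_{Q_T}\rho v\cdot\partial_t\psi_1+(v\otimes b-2\nu(\phi)\D v):\nabla\psi_1+(F-\phi\nabla\mu)\cdot\psi_1=0,\\
\int_{Q_T}M\cdot\partial_t\psi_2+(H-(v\cdot\nabla)M)\cdot\psi_2=0,\qquad
\int_{Q_T}\phi\,\partial_t\psi_3+(\phi v-\nabla\mu)\cdot\nabla\psi_3=0.
\end{gathered}
\end{equation}
For a.e.\ $t$ and all $\psi\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$,
\begin{equation}\label{H}
\int_\Omega H\cdot\psi=\int_\Omega-\xi(\phi)\nabla M:\nabla\psi+\xi(\phi)\Lambda_\alpha(M)M\cdot\psi .
\end{equation}

(b) If $\eta>0$, then $\phi\in L^\infty(0,T;W^{1,2}(\Omega))$, $|\phi|<1$ a.e., $\Psi'(\phi)\in L^1(Q_T)$, and for a.e.\ $t$ and all $\psi\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$,
\begin{equation}\label{mu}
\int_\Omega\mu\psi=\int_\Omega\eta\nabla\phi\cdot\nabla\psi+\big(\eta^{-1}\Psi'(\phi)+\xi'(\phi)e_\alpha(M)\big)\psi .
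\end{equation}
In this case we put $\lambda_t=(\frac\eta2|\nabla\phi|^2+\frac1\eta\Psi(\phi))\,dx$.

(c) If $\eta=0$, then $\phi=\phi_-+(\phi_+-\phi_-)\chi$ with $\chi\in L^\infty(0,T;BV(\Omega;\{0,1\}))$. There are weak-$*$ measurable families of measures $\lambda_t$ and symmetric matrix valued measures $\A_t$ on $\Omega$ such that, for a.e.\ $t$,
\begin{equation}\label{var}
\begin{gathered}
\lambda_t\ge\sigma|\nabla\chi|,\qquad 0\le\A_t\le\lambda_t\I,\qquad\tr\A_t\ge\lambda_t+\sigma|\nabla\chi|,\\
\tr\A_t\ge2\lambda_t\quad\text{if }\alpha>0,
\end{gathered}
\end{equation}
and
\begin{equation}\label{GT}
\int_\Omega\nabla X:d\A_t=\int_\Omega\mathbb S_\alpha:\nabla X-F\cdot X+\phi\dvr(\mu X)\qquad\text{for all }X\in C^1_c(\Omega;\R^3).
\end{equation}

(d) For a.e.\ $t$,
\begin{equation}\label{energy}
\int_\Omega\Big(\tfrac12\rho|v|^2+\xi(\phi)e_\alpha(M)\Big)(t)+\lambda_t(\Omega)+\int_0^t\!\!\int_\Omega2\nu(\phi)|\D v|^2+|\nabla\mu|^2+|H|^2\le E_0 .
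\end{equation}
\end{definition}

\begin{remark}\label{rem:ex}
Let $\alpha,\eta>0$, $v_0\in L^2_{\dvr}$ and $M_0,\phi_0\in W^{1,2}(\Omega)$, with $|M_0|\le1$, $|\phi_0|\le1$ and $|\fint_\Omega\phi_0|<1$. Then \cite[Theorem 1.1]{KMS}, applied with the potential $\Psi/\eta$, gives a weak solution with these initial values and with $E_0$ equal to their energy. Identity \eqref{mu} holds because $\phi$ is obtained there as a weak limit in $L^2(0,T;W^{2,q}(\Omega))$, $q>1$, of functions with zero normal derivative. The bound $|M|\le1$ follows by testing the equation for $M$ with $(|M|-1)_+M/|M|$.
\end{remark}

Our main result allows arbitrary sequences of parameters and arbitrary weak solutions. The initial data need not be well prepared.

\begin{theorem}\label{main}
Let Assumption~\ref{ass} hold and let $(\alpha_n,\eta_n)\in(0,1]^2$ converge to $(\alpha,\eta)\in[0,1]^2$. Let $(v_n,M_n,\phi_n,\mu_n,H_n)$ be weak solutions for these parameters, with energy bounds $E_0^n\to E_0<\infty$. Suppose that the means of $\phi_n(0)$ lie in a compact subset of $(\phi_-,\phi_+)$. Then, along a subsequence,
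\begin{equation}\label{conv}
\begin{gathered}
v_n\to v\ \text{ in }L^2(Q_T),\qquad v_n(t)\rightharpoonup v(t)\ \text{ in }L^2(\Omega)\text{ for every }t\in[0,T],\\
(M_n,\phi_n)\to(M,\phi)\ \text{ in }C([0,T];L^2(\Omega)),\\
(v_n,\mu_n)\rightharpoonup(v,\mu)\ \text{ in }L^2(0,T;W^{1,2}(\Omega)),\qquad H_n\rightharpoonup H\ \text{ in }L^2(Q_T),
\end{gathered}
\end{equation}
and the following items hold.
\begin{enumerate}
\item[(i)] The magnetic forces converge: $(\nabla M_n)^\top H_n\to(\nabla M)^\top H$ in $\mathcal D'(Q_T)$.
\item[(ii)] The limit is a weak solution for the parameters $(\alpha,\eta)$, with energy bound $E_0$.
\item[(iii)] For a.e.\ $t$ there is a closed set $\Sigma_t\subset\overline\Omega$ with $\mathcal H^1(\Sigma_t)<\infty$ such that $M(t)$ is locally H\"older continuous on $\overline\Omega\setminus\Sigma_t$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $v_0\in L^2_{\dvr}$ and $M_0\in W^{1,2}(\Omega;\R^3)$ with $|M_0|=1$. Let $\chi_0\in BV(\Omega;\{0,1\})$ be nonconstant and $\phi_0=\phi_-+(\phi_+-\phi_-)\chi_0$. Then the problem with $\alpha=\eta=0$ has a weak solution with these initial values and with
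\[
E_0=\frac12\int_\Omega\rho(\phi_0)|v_0|^2+\frac12\int_\Omega\xi(\phi_0)|\nabla M_0|^2+\sigma|\nabla\chi_0|(\Omega).
\]
\end{corollary}

\subsection{Ideas of proof and related discussion}\label{sec:ideas}
When $\alpha\to0$, the exchange energy can concentrate on filaments. The force $F_n$ is then a product of two weakly convergent sequences, and so is the term $|\nabla M_n|^2$ in the chemical potential. When $\eta\to0$, the coefficients $\xi(\phi_n)$ and $\rho_n$ lose all uniform continuity. Every estimate must therefore hold for coefficients that are merely bounded and measurable.

Section~\ref{sec:slice} works at a fixed time. The stress $\T$ satisfies $\tr\T\le-\E$. This gives a monotonicity formula for the sum of the magnetic and the mixing energy, uniformly in both parameters. Together with a small energy estimate, it confines concentration to a set of finite length. Such a set has zero capacity and is removable for \eqref{mu}. For $\eta\to0$ we show that the discrepancy of the mixing energy is asymptotically nonpositive, although the forcing is only equi-integrable.

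Section~\ref{sec:force} treats the force. A line force would produce a logarithmically singular velocity with infinite dissipation, so thin filaments should exert no force. We cannot argue at a fixed time, since the filaments may move arbitrarily fast in the limit. We show instead that an oscillation of $M$ at scale $r$ lasts much longer than the viscous time $r^2$. This leaves about $\log(1/r)$ dyadic scales on which the momentum equation can be tested, and on one of them the viscous stress is small.

Unequal densities cause a further difficulty. Near a filament $v$ may be of size $\sqrt{\log(1/r)}$. A fast oscillation of $v$, in phase with one of $\nabla\mu$, could then balance the force through the term $v\otimes b$. Lemma~\ref{lem:time} excludes this by a duality argument which needs no regularity of the density. The proof is assembled in Section~\ref{sec:proof}.

\subsection{Physical background and comments on the limit problem}\label{sec:phys}
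Let $\eta=0$ and let the interface $\Gamma$ be smooth. Write $n$ for the outer normal of $\{\chi=1\}$, $\kappa_\Gamma=\dvr_\Gamma n$, $V_\Gamma$ for the normal velocity, and $[f]=f_+-f_-$. If $\A_t=\sigma(\I-n\otimes n)|\nabla\chi|$, then Definition~\ref{def} encodes the conditions
\begin{gather*}
[\xi\partial_nM]=0,\qquad[\phi](V_\Gamma-v\cdot n)=-[\partial_n\mu],\\
[\phi]\,\mu=\sigma\kappa_\Gamma+\big[\xi\big(e_\alpha(M)-|\partial_nM|^2\big)\big]
\end{gather*}
on $\Gamma$. This is a Navier--Stokes/Mullins--Sekerka system whose Gibbs--Thomson law contains the jump of the magnetic stress. The limit in Theorem~\ref{main} has this form of $\A_t$ if $\lambda_t=\sigma|\nabla\chi|$ for a.e.\ $t$, by the argument of \cite{LM}.

For $\alpha>0$, condition \eqref{var} describes a varifold of the kind used by Chen \cite{Chen}. For $\alpha=0$, diagonalization shows that $\A_t$ is the sum of such a varifold and of a one-dimensional varifold of mass $(2\lambda_t-\tr\A_t)_+$. The latter is the line tension of the filaments. It may act on the interface, but it does not appear in the momentum equation. By \eqref{GT}, $\dvr\A_t=0$ in every open set where $\chi(t)$ is constant and $M(t)\in W^{2,2}$.

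We point out what is not claimed. As in \cite{Chen,AL}, we do not prove that $\lambda_t=\sigma|\nabla\chi|$, and \eqref{GT} prescribes no contact angle. We do not prove that the line tension vanishes. The magnetic force is written as $-(\nabla M)^\top H$, as in \cite{KMS}. We do not assert that it agrees with the divergence of the Ericksen stress across $\Sigma_t$. Compare \cite{LiW} for the failure of stationarity in limits of harmonic maps.

\subsection{Bibliographical remarks}\label{sec:bib}
System \eqref{sys} combines the model of Abels, Garcke and Gr\"un \cite{AGG} with the one of \cite{KMS20}. Other diffuse interface models for magnetic fluids are studied in \cite{LaW,Zh}; the sharp interface limits in \cite{Zh} are formal. Without magnetization, global convergence to varifold solutions is due to Chen \cite{Chen} for the Cahn--Hilliard equation and to Abels and Lengeler \cite{AL} for two-phase flow. Garcke and Kwak \cite{GK} added linear elasticity. Our bound on the mean of $\mu$ and our treatment of the discrepancy follow Chen's strategy.

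For constant $\phi$ and $\xi$, system \eqref{sys} is the Ginzburg--Landau model of Lin and Liu \cite{LL} for nematic liquid crystals. Its limit $\alpha\to0$ was established in two dimensions by Kortum \cite{Ko} and by Du, Huang and Wang \cite{DHW}. In three dimensions the literature covers the lifespan of strong solutions \cite{FHM}, axisymmetric flows \cite{KW}, and directors in a hemisphere \cite{LW,BN}. Lin and Wang \cite{LW} use a monotonicity formula and a small energy estimate at fixed times, and we adapt both. Their Remark 1.4 anticipates defect curves for general data.

The proof of Lemma~\ref{lem:eps} uses the method of Evans \cite{Ev}; for rough coefficients see also \cite{IW}. We borrow the truncation argument in Section~\ref{sec:F} from Boccardo and Murat \cite{BM}, and the rank argument in Proposition~\ref{prop:slice} from Ambrosio and Soner \cite{AS}. That sets of zero capacity carry no source term of finite energy is a classical principle, cf.\ \cite{BGO}.

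\section{Analysis of the problem at a fixed time}\label{sec:slice}

Let $\alpha,\eta\in(0,1]$. We call $(M,\phi,H,\mu)$ a \emph{slice} if $M,\phi\in W^{1,2}(\Omega)$, $|M|\le1$, $|\phi|<1$ a.e., $\Psi'(\phi)\in L^1(\Omega)$, the identities \eqref{H} and \eqref{mu} hold, and
\[
\int_\Omega\E\le E_*,\qquad1+\|H\|_2+\|\mu\|_{W^{1,2}}\le D .
\]
Constants may depend on $\Omega$, $E_*$ and the functions in Assumption~\ref{ass}, but not on $\alpha,\eta,D$. Testing \eqref{H} with $M$ and using $\Lambda_\alpha(1-|M|^2)\le4e_\alpha$, we get
\begin{equation}\label{L1}
\|\Lambda_\alpha(M)\|_1\le CD .
\end{equation}

We recall the De Giorgi--Nash theory, see \cite[Chapter 8]{GTr} and \cite{LSW}. Let $A$ be symmetric, measurable, bounded and uniformly elliptic, and let $u\in W^{1,2}(B_R)$. There is $\gamma\in(0,\frac12)$ with the following properties.
\begin{enumerate}
\item[(E1)] If $\dvr(A\nabla u)=g$, then $[u]_{C^\gamma(B_{R/2})}\le CR^{-\gamma}(\|u\|_{L^\infty}+R^{1/2}\|g\|_{L^2})$.
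\item[(E2)] If $\dvr(A(\nabla u+f))=0$ and $r\le R$, then
\[
\int_{B_r}|\nabla u|^2\le C(r/R)^{1+2\gamma}\Big(\int_{B_R}|\nabla u|^2+R^3\|f\|_{L^\infty}^2\Big).
\]
\item[(E3)] If $u,g\ge0$ and $-\dvr(A\nabla u)\le g$, then
\[
\sup_{B_{R/2}}u\le C\fint_{B_R}u+C\sup_{y}\int_{B_R}\frac{g(x)}{|x-y|}\,dx .
\]
\end{enumerate}
Flattening and even reflection extend these estimates to boundary points under the conormal boundary condition.

\subsection{The stress identity and monotonicity}

\begin{lemma}\label{lem:stress}
For every slice and every $X\in C^1(\overline\Omega;\R^3)$ tangent to $\partial\Omega$,
\begin{equation}\label{stress}
\int_\Omega\T:\nabla X=\int_\Omega F\cdot X-\phi\dvr(\mu X).
\end{equation}
\end{lemma}

\begin{proof}
We first show that $M,\phi\in W^{2,2}(\Omega)$ and $\Psi'(\phi)\in L^2(\Omega)$; here the bounds may depend on $\alpha$ and $\eta$. Since $\dvr(\xi\nabla M)\in L^2$, we have $M\in C^\gamma(\overline\Omega)$ by (E1), and $\nabla M\in L^{2q}$ for some $q>1$ by \cite{Me}.

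Suppose that $\nabla M\in L^{2q}$ with $1<q\le2$. Let $h_k$ be $\Psi'1_{\{s\notin[\phi_-,\phi_+]\}}$ truncated at the heights $\pm k$. Test \eqref{mu} with $(1+h_k^2)^{(q-2)/2}h_k$ evaluated at $\phi$. This is a nondecreasing Lipschitz function of $\phi$, so $k\to\infty$ gives $\Psi'(\phi)\in L^q$. Thus $\phi\in W^{2,q}$, and $\nabla\phi\in L^{2q}$ because $\phi$ is bounded. Testing \eqref{H} with $\psi/\xi(\phi)$ now shows that $\Delta M\in L^q$ with the Neumann condition, so $M\in W^{2,q}$. Nirenberg's inequality \cite{Ni} gives
\[
W^{2,q}\cap C^\gamma\subset W^{1,q(2-\gamma)/(1-\gamma)} .
\]
This improves $q$ by a fixed factor greater than one, and we reach $q=2$ in finitely many steps.

Hence $\T\in W^{1,1}(\Omega)$, and the chain rule gives $\dvr\T=-F-\mu\nabla\phi$. On $\partial\Omega$ we have $\T n=-\E n$. Two integrations by parts prove \eqref{stress}.
\end{proof}

Put $\Theta(x,r)=r^{-1}\int_{\Omega\cap B_r(x)}\E$.

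\begin{lemma}\label{lem:mono}
There is $R_0>0$ such that, for $x\in\overline\Omega$ and $0<r\le R\le R_0$,
\begin{equation}\label{mono}
\Theta(x,r)\le C\big(\Theta(x,R)+R^{1/2}D^2\big).
\end{equation}
In particular $\Theta(x,r)\le CD^2$ for all $r>0$.
\end{lemma}

\begin{proof}
Suppose first that $B_R(x_0)\subset\Omega$ or $x_0\in\partial\Omega$. In the first case let $Y=x-x_0$. In the second let $Y=(\nabla\Phi)^{-1}\Phi$, where $\Phi$ flattens the boundary and $\Phi(x_0)=0$. Then $Y$ is tangent to $\partial\Omega$, $Y(x_0)=0$ and $\nabla Y=\I+O(|x-x_0|)$.

Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $I(r)=\int_\Omega\zeta(|x-x_0|/r)\E$ and $X=\zeta(|x-x_0|/r)Y$. Since $\tr\T\le-\E$, $\T\ge-\E\I$ and $|\T|\le C\E$, we have
\[
\int_\Omega\T:\nabla X\le-(1-Cr)I+(1+Cr)rI' .
\]
The right hand side of \eqref{stress} is at most $CrDI^{1/2}+Cr^{5/2}D$ in modulus. Young's inequality gives $(I/r)'\ge-Cr^{-1/2}(I/r+D^2)$, and integration proves \eqref{mono} at $x_0$.

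For a general $x$, use the interior estimate up to the radius $\dist(x,\partial\Omega)$. For larger radii, compare with balls centred at a nearest boundary point.
\end{proof}

\subsection{H\"older continuity under a small energy condition}

\begin{lemma}\label{lem:eps}
There are $\varepsilon_0,c,\gamma_1>0$ such that the following holds. If $x\in\overline\Omega$, $R\le cD^{-4}$ and $\Theta(x,R)\le\varepsilon_0$, then
\[
|M(y)-M(y')|\le C(|y-y'|/R)^{\gamma_1}\qquad\text{for }y,y'\in\Omega\cap B_{cR}(x).
\]
\end{lemma}

\begin{proof}
Use \eqref{mono}, rescale, and reflect at the boundary if necessary. It then suffices to bound $[M]_{C^{\gamma_1}(B_{1/4})}$ when $|M|\le1$ and
\[
\dvr(A\nabla M)+\alpha^{-2}a(1-|M|^2)M=H\ \text{ in }B_1,\qquad\|H\|_{L^2(B_1)}\le1,
\]
and $\int_{B_r(y)}e_\alpha(M)\le\varepsilon_1r$ for all $B_r(y)\subset B_1$. Here $A$ is as in (E1), $a$ is measurable and lies between two positive constants, $\alpha>0$ is arbitrary, and $\varepsilon_1$ is as small as we wish.

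For $\alpha\ge1/64$ the bound follows from (E1). Otherwise (E1) on balls of radius $\alpha$ gives
\begin{equation}\label{micro}
|M(y)-M(y')|\le C(|y-y'|/\alpha)^\gamma\qquad\text{in }B_{3/4}.
\end{equation}
Together with the smallness of the penalty term on such balls, this forces $|M|\ge\frac12$ in $B_{3/4}$. Write $M=\varrho\,d$ with $|d|=1$.

\emph{The direction.} The fields $\omega^{ik}=A(M^i\nabla M^k-M^k\nabla M^i)$ satisfy
\[
\dvr\omega^{ik}=M^iH^k-M^kH^i,\qquad|\omega^{ik}|\le C|\nabla d|,\qquad\textstyle\sum_id^i\omega^{ik}=\varrho^2A\nabla d^k .
\]
Let $B=B_r(y)$ with $y\in B_{1/2}$ and $r\le\frac18$, and let $\bar d$ be the mean of $d$ on $B_{2r}(y)$. Choose $z\in W^{1,2}_0(B)$ such that $\dvr(\varrho^2A\nabla(d-z))=0$. Then
\[
\int_B\varrho^2A\nabla z:\nabla z=\sum_{i,k}\int_B(d^i-\bar d^i)\,\omega^{ik}\cdot\nabla z^k-\bar d^iz^k\dvr\omega^{ik}.
\]
On $B$, the field $\omega^{ik}$ is the sum of a gradient with $L^2$ norm at most $Cr$ and a solenoidal field. By Poincar\'e's inequality, a cutoff of $d-\bar d$ has $BMO$ norm at most $C\varepsilon_1^{1/2}$. The div-curl lemma \cite{CLMS} and the duality between the Hardy space and $BMO$ give
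\[
\|\nabla z\|_{L^2(B)}\le C\varepsilon_1^{1/2}\|\nabla d\|_{L^2(B)}+Cr .
\]
Applying (E2) to $d-z$, we obtain for $0<\theta<1$
\[
\int_{B_{\theta r}(y)}|\nabla d|^2\le C(\theta^{1+2\gamma}+\varepsilon_1)\int_{B_r(y)}|\nabla d|^2+Cr^2 .
\]
For small $\varepsilon_1$, iteration yields $\int_{B_r(y)}|\nabla d|^2\le Cr^{1+\gamma}$. Hence $d$ is bounded in $C^{\gamma/2}(B_{1/4})$.

\emph{The modulus.} Testing the equation with multiples of $d$ gives
\[
-\dvr(A\nabla(1-\varrho))\le|H|+C|\nabla d|^2 .
\]
The integral of the right hand side over $B_r(y)$ is at most $Cr^{1+\gamma}$. Also $\fint_{B_r(y)}(1-\varrho)\le C\alpha/r$. By (E3) with radius $\sqrt\alpha$, we get $1-\varrho\le C\alpha^{\gamma/2}$ in $B_{1/4}$. This proves the claim with $\gamma_1=\gamma/4$ when $|y-y'|\ge\alpha^2$. For smaller distances use \eqref{micro}.
\end{proof}

\subsection{Limits of slices}

\begin{proposition}\label{prop:slice}
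Consider slices with parameters $(\alpha_n,\eta_n)\to(\alpha,\eta)$ and common bounds $E_*,D$. Suppose that $(M_n,\phi_n)\to(M,\phi)$ in $L^2(\Omega)$, $\mu_n\rightharpoonup\mu$ in $W^{1,2}(\Omega)$, and that $\E_n\,dx\to\bar\lambda$ and $\T_n\,dx\to\bar\T$ as measures on $\overline\Omega$.
\begin{enumerate}
\item[(a)] There is a closed set $\Sigma\subset\overline\Omega$ with $\mathcal H^1(\Sigma)<\infty$, empty if $\alpha>0$, with the following property. On compact subsets of $\overline\Omega\setminus\Sigma$, the $M_n$ are eventually bounded in $C^{\gamma_1}$, $\nabla M_n\to\nabla M$ in $L^2$, and $e_{\alpha_n}(M_n)\to e_\alpha(M)$ in $L^1$.
\item[(b)] If $\eta>0$, then $|\phi|<1$ a.e., $\Psi'(\phi)\in L^1(\Omega)$, and \eqref{mu} holds.
\item[(c)] If $\eta=0$, then $\lambda=\bar\lambda-\xi(\phi)e_\alpha(M)\,dx$ and $\A=\mathbb S_\alpha\,dx-\bar\T$ satisfy \eqref{var} in $\Omega$.
\end{enumerate}
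\end{proposition}

\begin{proof}
(a) If $\alpha>0$, the H\"older bound follows from (E1). If $\alpha=0$, then $|M|=1$, and we let
\[
\Sigma=\{x\in\overline\Omega:\bar\lambda(\overline{B_r(x)})\ge\varepsilon_0r/2\ \text{ for all }r\le cD^{-4}\}.
\]
This set is closed, and it has finite length by Vitali's covering lemma. Off $\Sigma$, Lemma~\ref{lem:eps} gives the H\"older bound and hence locally uniform convergence. Test \eqref{H} with $\zeta(M_n-M)$, where $\zeta$ vanishes near $\Sigma$. By \eqref{L1} we obtain the strong convergence of the gradients. For $\alpha=0$ the penalty term equals $\frac14\Lambda_{\alpha_n}(M_n)(1-|M_n|^2)$, so it tends to zero by \eqref{L1}.

It follows that
\[
g_n=\mu_n-\xi'(\phi_n)e_{\alpha_n}(M_n)=-\eta_n\Delta\phi_n+\eta_n^{-1}\Psi'(\phi_n)
\]
is bounded in $L^1(\Omega)$ and equi-integrable on compact subsets of $\overline\Omega\setminus\Sigma$.

(b) Let $h$ be nondecreasing and Lipschitz, zero for $|s|\le1-2\delta$ and equal to $\operatorname{sign}s$ for $|s|\ge1-\delta$. For small $\delta$ and $\zeta\ge0$, testing \eqref{mu} with $\zeta h(\phi_n)$ gives
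\[
\eta_n^{-1}\int_{\{|\phi_n|\ge1-\delta\}}\zeta|\Psi'(\phi_n)|\le\int_{\{|\phi_n|>1-2\delta\}}\zeta|g_n|+|\nabla\zeta||\nabla\phi_n| .
\]
With $\zeta=1$ this bounds $\Psi'(\phi_n)$ in $L^1$. So $|\phi|<1$ a.e., $\Psi'(\phi)\in L^1$, and $|\{|\phi_n|>1-2\delta\}|\to0$ uniformly in $n$ as $\delta\to0$. With $\zeta$ vanishing near $\Sigma$ we then see that $\Psi'(\phi_n)$ is equi-integrable away from $\Sigma$. By Vitali's theorem, \eqref{mu} holds for test functions that vanish near $\Sigma$.

A compact set of finite length in $\R^3$ has zero capacity \cite[Section 4.7]{EG}. Thus there are Lipschitz functions $0\le\zeta_k\le1$, equal to $1$ near $\Sigma$, which tend to zero in $W^{1,2}$ and a.e. Test with $(1-\zeta_k)\psi$ and let $k\to\infty$.

(c) We have $\phi\in\{\phi_-,\phi_+\}$ a.e. The measure $\lambda$ is nonnegative, and $\lambda\ge\sigma|\nabla\chi|$ by the Modica--Mortola inequality. By weak lower semicontinuity, $\mathcal R=\lambda\I-\A$ satisfies $\mathcal R\ge0$ and $\tr\mathcal R\le2\lambda$.

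\emph{Step 1: the discrepancy off $\Sigma$.} We claim that for every compact $K\subset\Omega\setminus\Sigma$
\begin{equation}\label{disc}
\int_K\Big(\frac{\eta_n}2|\nabla\phi_n|^2-\frac{\Psi(\phi_n)}{\eta_n}\Big)_+\to0 .
\end{equation}
We drop the index $n$. Let $O=\{\dist(\phi,\{\phi_\pm\})\ge\delta_1\}$ with $\delta_1$ small, so that $|O|\le C(\delta_1)\eta$.

Near each of the points $\phi_\pm$, let $h(s)$ be the truncation of $s-\phi_\pm$ at the heights $\pm\delta_1$, multiplied by a fixed cutoff. Then $h\Psi'\ge0$ and $|h|\le\delta_1$. Moreover $h'=1$ within distance $\delta_1$ of the wells, and $h'\ge-C\delta_1$ elsewhere. Testing with $h(\phi)$ gives $\int_{\Omega\setminus O}\eta|\nabla\phi|^2\le C\delta_1$.

To treat $O$ we replace $\phi$ by a smoother function. Choose $L_0\ge1$ with $\Psi''+L_0\ge1$, and solve
\[
-\eta^2\Delta\tilde\phi+\Psi'(\tilde\phi)+L_0\tilde\phi=L_0\phi,\qquad\partial_n\tilde\phi=0 .
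\]
By comparison with constants, $\tilde\phi$ takes values in a fixed compact subset of $(-1,1)$. Put $w=\phi-\tilde\phi$ and test the difference of the two equations with $\zeta^2w$, where $\zeta\in C_c^\infty(\Omega\setminus\Sigma)$ equals $1$ near $K$. This gives
\begin{equation}\label{w}
\int_\Omega\zeta^2\Big(\frac\eta2|\nabla w|^2+\frac{w^2}\eta\Big)\le\int_\Omega\zeta^2|g||w|+C\eta\to0 .
\end{equation}
Indeed, the inequality shows that $\zeta w\to0$ in $L^2$; moreover $|w|\le2$ and $\zeta^2g$ is equi-integrable.

In the variable $x/\eta$ we have $-\Delta\tilde\phi+\Psi'(\tilde\phi)=L_0w$, so $\tilde\phi$ is locally bounded in $C^{1,1/2}$. Bounded entire solutions of $\Delta u=\Psi'(u)$ satisfy Modica's inequality $\frac12|\nabla u|^2\le\Psi(u)$ \cite{Mo85}. By compactness, for every $\delta>0$ there is therefore $L$ such that
\[
\frac{\eta^2}2|\nabla\tilde\phi(x)|^2-\Psi(\tilde\phi(x))\le\delta+L\eta^{-3}\int_{B_{L\eta}(x)}w^2\qquad\text{whenever }B_{L\eta}(x)\subset\Omega .
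\]
We also have $|\nabla\phi|^2\le|\nabla\tilde\phi|^2+2|\nabla\phi||\nabla w|$ and $\Psi(\tilde\phi)-\Psi(\phi)\le\delta+C_\delta w^2$. By \eqref{w}, the upper limit in \eqref{disc} is at most $C\delta_1+C(\delta_1)\delta$. Letting $\delta\to0$ and then $\delta_1\to0$ proves the claim.

By (a) and \eqref{disc}, $\tr\mathcal R\le\lambda$ on $\Omega\setminus\Sigma$. Thus $0\le\A\le\lambda\I$ and $\tr\A\ge2\lambda$ there.

\emph{Step 2: the stress on $\Sigma$.} Lemma~\ref{lem:mono} gives $\lambda(B_r)\le CD^2r$, so $\lambda\ll\mathcal H^1$. Hence $\lambda$-almost every $x\in\Sigma\cap\Omega$ is a Lebesgue point of $\A_0=d\A/d\lambda$ at which $r^{-1}\int_{B_r(x)}|\nabla M|^2\to0$. Along a sequence $r\to0$, the measures $r^{-1}\lambda(x+r\,\cdot)$ converge to a measure $\lambda_0\ne0$ with $\lambda_0(B_R)\le CD^2R$.

Apply \eqref{stress} with $X=X_0((\cdot-x)/r)$, where $X_0\in C_c^1(\R^3)$. Its right hand side is $O(r^{1/2})$, uniformly in $n$. Letting $n\to\infty$ and $r\to0$, we find $\A_0(x)\nabla\lambda_0=0$. So $\lambda_0$ is invariant under translations in the range of $\A_0(x)$, and its linear growth forces this range to have dimension at most one. Since $\A_0\le\I$ and $\tr\A_0\ge1$, we conclude that $\A_0(x)=\e\otimes\e$ for a unit vector $\e$. As $|\nabla\chi|(\Sigma\cap\Omega)=0$, \eqref{var} holds on $\Sigma\cap\Omega$ as well.
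\end{proof}

\section{Analysis of the force near the concentration set}\label{sec:force}

In this section we fix one weak solution with $\alpha,\eta>0$. Put
\[
D(t)=1+\|\nabla v\|_2+\|\mu\|_{W^{1,2}}+\|H\|_2,\qquad m=|v|+|\nabla v|+|\nabla\mu|,
\]
and extend $D,m,v,F$ by zero. We assume $E_0+\int_0^TD^2\le E_*$. Fix $Q'=\Omega'\times(T_1,T_2)\Subset Q_T$ and $K\ge1$. Constants may now also depend on $Q'$ and $K$, but still not on $\alpha$ or $\eta$.

A time $t$ is \emph{good} if the solution is a slice at $t$, $D(t)^2\le K$, and $\fint_ID^2\le K$ for every interval $I\ni t$. By the maximal inequality, the set $G$ of good times satisfies
\begin{equation}\label{good}
|(0,T)\setminus G|\le C_0/K,
\end{equation}
with $C_0$ independent of $K$. For small $r>0$ put $N=\log(1/r)$, $r'=r^{21/20}$ and
\[
Z(r)=\{(x,t)\in Q':\ t\in G,\ |M^r-M^{r'}|(x,t)>1/N\}.
\]

\begin{proposition}\label{prop:force}
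There is $r_*>0$, independent of $\alpha$ and $\eta$, such that for $r\le r_*$ there are $s\in[r^{0.92},r^{0.9}]$ and a smooth function $\zeta:Q_T\to[0,1]$ with
\[
\zeta=1\text{ on }Z(r),\qquad|\{\zeta>0\}|\le Cs^2,\qquad s|\nabla\zeta|+s^2|\partial_t\zeta|\le C,
\]
such that for every $C^1$ vector field $\psi$
\[
\Big|\int_{Q_T}\zeta F\cdot\psi\Big|\le C\big(N^{-1/12}\sup|\psi|+s\sup|\nabla\psi|+s^2\sup|\partial_t\psi|\big).
\]
\end{proposition}

Below, $r$ is small, and $s$ and $\ell$ always denote powers of two, with $s\in[r^{0.92},r^{0.9}]$. There are at least $cN$ such values of $s$.

\subsection{Persistence of concentrations in time}

\begin{lemma}\label{lem:cover}
For $t_0\in G$ let $S(t_0)$ be the set of $x$ such that $(x,t)\in Z(r)$ for some $t$ with $|t-t_0|\le r^{8/5}$. If $r^{19/20}\le R\le L$, then the part of $S(t_0)$ in any ball of radius $L$ can be covered by $CL/R$ balls of radius $R$.
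\end{lemma}

\begin{proof}
From $\partial_tM=H-\dvr(M\otimes v)$, $|M|\le1$ and $\|v\|_6\le CD$ we get $|\partial_tM^r|\le Cr^{-3/2}D$, and likewise for $r'$. Since $t_0$ is good, $M^r-M^{r'}$ changes by at most
\[
Cr^{8/5-63/40}=Cr^{1/40}\le\frac1{2N}
\]
between $t_0$ and $t$. Hence $|M^r-M^{r'}|(x,t_0)>1/(2N)$ for $x\in S(t_0)$.

Let $r^{19/20}\le R\le cK^{-2}$. If $\Theta(x,R)\le\varepsilon_0$ at time $t_0$, Lemma~\ref{lem:eps} bounds the same quantity by $Cr^{\gamma_1/20}$, a contradiction. So every ball $B_R(x)$ with $x\in S(t_0)$ contains energy at least $\varepsilon_0R$. A ball of radius $2L$ contains energy at most $CL$ by Lemma~\ref{lem:mono}. A maximal disjoint family of such balls gives the covering. For $R>cK^{-2}$ the assertion is trivial.
\end{proof}

\subsection{Time increments of the local mean velocity}
The next lemma uses only the balances of mass and momentum and the pointwise bounds on $\rho,\nu,\phi$. Let $\ell_0=\ell_0(s)$ be the power of two in $[N^5s,2N^5s)$.

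\begin{lemma}\label{lem:time}
Let $\dist(x_0,\Omega')\le2s$, let $I\subset(0,T)$ be an interval of length $2s^2$, and put
\begin{equation}\label{P}
P(t)^2=1+\sum_{s\le\ell\le16\operatorname{diam}\Omega}\ell^{-1}\int_{B_\ell(x_0)}(m^2+|F|)(t).
\end{equation}
If $\fint_IP^2\le N^2$, there is $a\in\R^3$ such that
\[
\Big|\fint_{B_{\ell_0}(x_0)}v(t)-a\Big|\le CN^{-2}P(t)\qquad\text{for a.e.\ }t\in I .
\]
\end{lemma}

\begin{proof}
Balls are centred at $x_0$ unless indicated otherwise. Poincar\'e's inequality, summed over at most $CN$ scales, gives
\begin{equation}\label{vl}
\ell^{-3/2}\|v(t)\|_{L^2(B_\ell)}\le CNP(t)\qquad(\ell\ge s).
\end{equation}
Choose $t_0\in I$ with $v(t_0)\in W^{1,2}_{0,\dvr}$ and $P(t_0)\le N$. Put $\rho_0=\rho(t_0)$, $a=\fint_{B_{\ell_0}}v(t_0)$ and $u=v(t)-v(t_0)$.

\emph{Step 1: the dual problem.} The domains $U=\{x\in\Omega:\dist(x,\partial\Omega)>2s\}$ are uniformly of class $C^2$. Fix a unit vector $\e$ and let $f=\e\,1_{B_{\ell_0}}/|B_{\ell_0}|$. By the Lax--Milgram lemma there is $q\in W^{1,2}(U)$ such that
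\[
z=(f+\nabla q)/\rho_0^s
\]
is orthogonal to all gradients on $U$; recall that $\rho_0^s$ is the mollification of $\rho_0$. We have $\|z\|_{L^2}\le C\ell_0^{-3/2}$. Extended by zero, $z$ is solenoidal in $\R^3$. Hence $w=z^s\in C_c^\infty(\Omega)$ is an admissible test function.

Put $k_\ell=\ell_0^{-3/2}(\ell_0/\ell)^{1/2+\gamma}$. For $\ell\ge8\ell_0$ we claim that
\begin{equation}\label{decay}
\|z\|_{L^2(U\setminus B_{\ell/4})}\le Ck_\ell .
\end{equation}
Indeed, let $f'\in L^2(U)$ vanish in $B_{\ell/4}$, and let $z'$ be the field obtained from $f'$ in the same way. Then $\int z\cdot f'=\int\rho_0^s\,z\cdot z'=\int z'\cdot f$. By (E2), $\|z'\|_{L^2(B_{\ell_0})}\le C(\ell_0/\ell)^{1/2+\gamma}\|f'\|_{L^2}$. This proves \eqref{decay}.

Let $O_{8\ell_0}=B_{8\ell_0}$, and $O_\ell=B_\ell\setminus B_{\ell/2}$ for $\ell>8\ell_0$. By \eqref{decay} and (E2),
\[
\|z\|_{L^2(B_R(y))}\le Ck_\ell(R/\ell)^{1/2+\gamma}\qquad\text{for }y\in O_\ell,\ R\le\ell/8 .
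\]
The function $\hat z(x)=(\fint_{B_s(x)}|z|^2)^{1/2}$ satisfies the same bound, and $|w|+s|\nabla w|\le C\hat z$.

We use the trace inequality of Adams \cite[Theorem 7.2.2]{AH}: if a measure $\omega$ on $B_1$ satisfies $\omega(B_R(y))\le R^{1+2\gamma}$ for all balls, then $W^{1,2}(B_2)$ embeds into $L^2(\omega)$ with a constant depending only on $\gamma$. We rescale it and apply it to $\hat z^2dx$ on $O_\ell$. With \eqref{vl} we obtain, for a.e.\ time $\tau$,
\begin{equation}\label{zhat}
\|\hat z\|_{L^2(O_\ell)}\le Ck_\ell,\quad\sup_{O_\ell}\hat z\le\frac{Ck_\ell}{s\,\ell^{1/2}},\quad\|v(\tau)\hat z\|_{L^2(O_\ell)}\le Ck_\ell NP(\tau).
\end{equation}
Note also that $\sum_{\ell\ge8\ell_0}\ell^{1/2}k_\ell\le C/\ell_0$.

\emph{Step 2: the equations.} Test the momentum equation with $w$ and the mass balance with $v(t)\cdot w$, between the times $t_0$ and $t$, and subtract. Since $|b|\le Cm$, this gives
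\[
\Big|\int_\Omega\rho_0u\cdot w\Big|\le C\int_I\int_\Omega\Big(\frac{m(\tau)}s\big(1+|v(\tau)|+|v(t)|\big)+|F(\tau)|+m(\tau)m(t)\Big)\hat z\,dx\,d\tau .
\]
By \eqref{P} and \eqref{zhat}, the part of the inner integral over $O_\ell$ is at most
\[
Cs^{-1}\ell^{1/2}k_\ell\,NP(\tau)\big(P(\tau)+P(t)\big).
\]
Summing over $\ell$ and integrating in $\tau$, we get
\begin{equation}\label{inc}
\Big|\int_\Omega\rho_0u\cdot w\Big|\le C\frac s{\ell_0}N^3P(t).
\end{equation}

\emph{Step 3: identification.} We have
\[
\int_\Omega\rho_0u\cdot w=\fint_{B_{\ell_0}}u\cdot\e+\int_U\nabla q\cdot u+\int_U\big((\rho_0u)^s-\rho_0^su\big)\cdot z .
\]
The commutator is bounded by $C\fint_{B_s(0)}|u(\cdot+y)-u|\,dy$. Its $L^2(O_\ell)$ norm is therefore at most $Cs\|\nabla u\|_{L^2(B_{2\ell})}\le Cs\ell^{1/2}NP(t)$. So the last integral is at most $C(s/\ell_0)NP(t)$.

Extend $q$ to $\Omega$ by reflection across $\partial U$. Then $\int_\Omega\nabla q\cdot u=0$. The gradient of the extension has norm at most $C/\ell_0$ in $L^2(\Omega\setminus U)$, by \eqref{decay} with $\ell$ of order one. Moreover $\|u\|_{L^2(\Omega\setminus U)}\le Cs\|\nabla u\|_2$. Hence the middle integral is also at most $C(s/\ell_0)NP(t)$. Since $s/\ell_0\le N^{-5}$, the lemma follows from \eqref{inc}.
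\end{proof}

\subsection{Proof of Proposition~\ref{prop:force}}
We may assume that $Z=Z(r)$ is not empty. Put $\theta=N^{-1/3}$.

\emph{Step 1: cylinders.} For $q=(x_q,t_q)\in s\mathbb Z^3\times s^2\mathbb Z$ let
\[
B_q=B_{2s}(x_q),\qquad I_q=(t_q-s^2,t_q+s^2),\qquad Q_q=B_q\times I_q .
\]
Let $\zeta_q=\varphi_q(x)\vartheta_q(t)$ be the partition of unity obtained by translating and parabolically rescaling one smooth bump function, with $\zeta_q$ supported in $Q_q$. Let $\Q_s$ be the set of $q$ such that $Q_q$ meets $Z$. For such $q$ the interval $I_q$ contains a good time. Since $4s^2\le r^{8/5}$, Lemma~\ref{lem:cover} gives
\begin{equation}\label{count}
\#\{q\in\Q_s:t\in I_q,\ x_q\in B_L(y)\}\le CL/s\qquad\text{for all }t,\ y\text{ and }L\ge s .
\end{equation}
In particular $\#\Q_s\le Cs^{-3}$. We will take $\zeta=\sum_{q\in\Q_s}\zeta_q$. It has the first three properties in the proposition. Since $\|F\|_{L^1(Q_T)}\le C$, it remains to find $s$ with
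\begin{equation}\label{goal}
\sum_{q\in\Q_s}\Big|\int_{Q_T}\zeta_qF\Big|\le CN^{-1/12}.
\end{equation}

\emph{Step 2: choice of the scale.} Put
\[
\beta_q(t)=\sum_{2s\le\ell\le\ell_0(s)}\ell^{-1}\|m(t)\|_{L^{3/2}(B_\ell(x_q))}.
\]
We use Carleson's embedding theorem \cite[Chapter II, \S2]{St} in the following form. If balls $B_i$ and weights $c_i\ge0$ satisfy $\sum_{B_i\subset B}c_i\le\Gamma|B|$ for every ball $B$, then
\[
\sum_ic_i\Big(\fint_{B_i}|g|\Big)^{4/3}\le C\Gamma\int|g|^{4/3}.
\]
For fixed $t$, take $g=m(t)^{3/2}$ and the balls $B_\ell(x_q)$ with weights $s\ell^2$. Here $s$ takes all its values, $q\in\Q_s$ with $t\in I_q$, and $2s\le\ell\le\ell_0(s)$. Each $\ell$ occurs for at most $C\log N$ values of $s$. So \eqref{count} gives $\Gamma=C\log N$. Using the Cauchy--Schwarz inequality in $\ell$ and integrating in time, we get
\[
\sum_ss^3\sum_{q\in\Q_s}\fint_{I_q}\beta_q^2\le C\log^2N .
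\]
Let $d_Z$ be the distance to $Z$ in the metric $\max(|x-y|,|t-t'|^{1/2})$. A given point satisfies $\theta s\le d_Z<4s$ for at most $C\log N$ values of $s$. As there are at least $cN$ values, we can fix $s$ such that
\begin{equation}\label{pigeon}
s^3\sum_{q\in\Q_s}\fint_{I_q}\beta_q^2\le C\frac{\log^2N}N,\qquad\int_{\{\theta s\le d_Z<4s\}}|F|\le C\frac{\log N}N .
\end{equation}

\emph{Step 3: exceptional cylinders.} Let $P_q$ be the function \eqref{P} with $x_0=x_q$. By \eqref{count}, $s^3\sum_q\fint_{I_q}P_q^2\le CN$. Call $q\in\Q_s$ \emph{typical} if $\fint_{I_q}P_q^2\le N^2$. At most $Cs^{-3}/N$ indices are not typical. For every $q\in\Q_s$, Lemma~\ref{lem:mono} gives
\[
\int_{Q_q}|\nabla M|^2\le Cs\int_{I_q}D^2\le Cs^3 .
\]
Since $|F|\le|H||\nabla M|$ and the cylinders have bounded overlap, the indices that are not typical contribute at most $CN^{-1/2}$ to \eqref{goal}.

\emph{Step 4: a solenoidal test function.} Let $q$ be typical, $\e$ a coordinate vector and $t_0\in G\cap I_q$. By Lemma~\ref{lem:cover}, the set $S=S(t_0)\cap B_{3s}(x_q)$ is covered by $C/\theta$ balls of radius $\theta s$. Its projection along $\e$ therefore has small area. More precisely, there is a smooth function $0\le\omega\le1$ with $\partial_\e\omega=0$ and $|\nabla\omega|\le C/(\theta s)$, which equals $1$ within distance $\theta s$ of $S$ and whose support has a cross section of area at most $C\theta s^2$. Put
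\[
w=\omega\varphi_q\e-\mathcal B(\omega\,\partial_\e\varphi_q),
\]
where $\mathcal B$ is Bogovski\u\i's right inverse of the divergence on $B_q$ \cite[Section III.3]{Ga}. Its argument has mean zero, so $w\in C_c^\infty(B_q)$ is solenoidal.

After rescaling to $s=1$, the argument has norm at most $C\theta^{1/4}$ in $L^4$ and at most $C/\theta$ in $W^{1,4}$. The operator $\mathcal B$ gains one derivative in these spaces, and $W^{1,4}\subset L^\infty$. Consequently
\[
|w|\le C,\qquad|\nabla w|\le\frac C{\theta s},\qquad|w-\varphi_q\e|\le C\theta^{1/4}\ \text{ within distance }\theta s\text{ of }S .
\]
If $(x,t)\in Q_q$ and $d_Z(x,t)<\theta s$, then $x$ is within distance $\theta s$ of $S$. Also $d_Z<4s$ on $Q_q$. Hence
\begin{equation}\label{split}
\Big|\int\zeta_qF\cdot\e\Big|\le\Big|\int\vartheta_qF\cdot w\Big|+C\theta^{1/4}\int_{Q_q}|F|+C\int_{Q_q\cap\{\theta s\le d_Z<4s\}}|F| .
\end{equation}

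\emph{Step 5: the momentum equation.} Let $a$ be the vector given by Lemma~\ref{lem:time}. Test the momentum equation with $\vartheta_qw$ and subtract the mass balance tested with $\vartheta_q\,a\cdot w$:
\[
-\int\vartheta_qF\cdot w=\int\vartheta_q'\,\rho(v-a)\cdot w+\vartheta_q\Big[\big((v-a)\otimes b-2\nu\D v\big):\nabla w-\phi\nabla\mu\cdot w\Big].
\]
Put $y_q=\beta_q+N^{-2}P_q$. The Sobolev--Poincar\'e inequality on the scales between $2s$ and $\ell_0$, together with Lemma~\ref{lem:time}, gives
\[
\|v(t)-a\|_{L^3(B_q)}+\|m(t)\|_{L^{3/2}(B_q)}\le Cs\,y_q(t).
\]
Since $|\vartheta_q'|\le Cs^{-2}$, H\"older's inequality yields
\[
\Big|\int\vartheta_qF\cdot w\Big|\le C\theta^{-1}s^3\fint_{I_q}(y_q+y_q^2).
\]
By \eqref{pigeon} and $\#\Q_s\le Cs^{-3}$, the sum over all typical $q$ is at most $C\theta^{-1}N^{-1/2}\log N$. Collecting this, Step 3, \eqref{pigeon} and \eqref{split}, we bound the left hand side of \eqref{goal} by
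\[
C\big(N^{-1/2}+\theta^{-1}N^{-1/2}\log N+\theta^{1/4}+N^{-1}\log N\big)\le CN^{-1/12}.
\]
This proves the proposition. \hfill$\Box$

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Uniform bounds and compactness}\label{sec:comp}
By \eqref{energy} and Korn's inequality, $v_n$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})$ and $M_n$ in $L^\infty(0,T;W^{1,2})$. Also $\nabla\mu_n$ and $H_n$ are bounded in $L^2(Q_T)$, and $F_n$ in $L^2(0,T;L^1)$. Thus $\partial_tM_n$ is bounded in $L^2(0,T;L^{3/2})$, and $M_n$ is relatively compact in $C([0,T];L^2)$.

The function $\Phi(s)=\int_0^s\sqrt{2\Psi}$ is strictly increasing, and $\Phi(\phi_n(t))$ is bounded in $BV(\Omega)$. So all $\phi_n(t)$ lie in one compact subset of $L^2(\Omega)$. As $\partial_t\phi_n$ is bounded in $L^2(0,T;(W^{1,2})')$, the sequence $\phi_n$ is relatively compact in $C([0,T];L^2)$. We pass to a subsequence. The mean of $\phi_n(t)$ does not depend on $t$. If $\alpha=0$, then $|M|=1$. If $\eta=0$, then $\phi$ has the form stated in Definition~\ref{def}(c).

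Next we bound the mean of $\mu_n$. Let $\eta>0$. Test \eqref{mu} with $\phi_n-\fint\phi_n$ and use $\Psi'(s)(s-\fint\phi_n)\ge c|\Psi'(s)|-C$. This gives $\|\Psi'(\phi_n)\|_1\le C(1+\|\nabla\mu_n\|_2)$. Testing with $1$ then bounds the mean by the same quantity.

Let $\eta=0$. The set $\{\phi(t):t\in[0,T]\}$ is compact in $L^2$ and contains no constant function. Hence there are $c>0$ and finitely many $X_k\in C_c^\infty(\Omega)$ such that, for all large $n$ and all $t$, we have $|\int_\Omega\phi_n(t)\dvr X_k|\ge c$ for some $k$. Now \eqref{stress} gives $|\fint\mu_n|\le C(1+\|\nabla\mu_n\|_2+\|H_n\|_2)$.

In both cases the functions $D_n$ of Section~\ref{sec:force} satisfy
\begin{equation}\label{Dn}
\int_0^TD_n^2\le C .
\end{equation}

By \eqref{weak}, $\partial_t\mathbb P(\rho_nv_n)$ is bounded in $L^{4/3}(0,T;V')$. So a subsequence of $\mathbb P(\rho_nv_n)$ converges in $C_w([0,T];L^2)$, and hence in $L^2(0,T;(W^{1,2}_{0,\dvr})')$. The map $u\mapsto\mathbb P(\rho(t)u)$ is invertible on $L^2_{\dvr}$, and $\rho_n\to\rho$ boundedly in $C([0,T];L^2)$. Therefore $v_n(t)\rightharpoonup v(t)$ for every $t$, and $v$ is weakly continuous. As in \cite{KMS},
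\[
\int_{Q_T}\rho_n|v_n|^2=\int_0^T\langle\mathbb P(\rho_nv_n),v_n\rangle\to\int_{Q_T}\rho|v|^2,
\]
so $v_n\to v$ in $L^2(Q_T)$. This proves \eqref{conv}. We may also assume that $\E_n$ and $\T_n$ converge weakly-$*$ to bounded families of measures $\bar\lambda_t$ and $\bar\T_t$ on $\overline\Omega$.

\subsection{Convergence of the magnetic force}\label{sec:F}
Let $\psi\in C_c^\infty(Q')$ with $Q'\Subset Q_T$, and fix $K$. Constants written $C_K$ may depend on $K$; constants written $C$ do not. For small $r_0$ put $r_{j+1}=r_j^{21/20}$ and $N_j=\log(1/r_j)=(21/20)^jN_0$. Apply Proposition~\ref{prop:force} to the $n$th solution and to each $r_j$, obtaining $s_j$ and $\zeta_j$. Put
\[
\Pi_j=\prod_{i<j}(1-\zeta_i),\qquad\Pi=\lim_{j\to\infty}\Pi_j,\qquad\text{so that}\qquad1-\Pi=\sum_j\zeta_j\Pi_j .
\]
These functions depend on $n$, but the following bounds do not.

We have $s_j/s_{j-1}\le r_{j-1}^{0.945-0.92}=r_{j-1}^{1/40}$. Hence
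\[
s_j|\nabla(\psi\Pi_j)|+s_j^2|\partial_t(\psi\Pi_j)|\le C_K/N_j .
\]
Using the proposition with the fields $\psi\Pi_j$ and summing, we obtain
\begin{equation}\label{bad}
\Big|\int_{Q_T}(1-\Pi)F_n\cdot\psi\Big|\le C_KN_0^{-1/12},\qquad|\{\Pi<1\}|\le C_Kr_0 .
\end{equation}

Let $W=M^{r_0}$, where $M(t)$ has been extended to $\R^3$ by a bounded extension operator. Then $M_n^{r_0}\to W$ uniformly on $Q'$. Let $G_n$ be the set of good times of the $n$th solution. A point $(x,t)\in Q'$ with $t\in G_n$ and $\Pi(x,t)>0$ lies in none of the sets $Z(r_j)$. At almost every such point,
\[
|M_n-M_n^{r_0}|\le\sum_j\frac1{N_j}=\frac{21}{N_0}.
\]
So $|M_n-W|<\delta:=22/N_0$ there, for all large $n$.

Let $\pi$ be the projection onto the closed ball of radius $\delta$ in $\R^3$. Its Jacobian is symmetric and positive semidefinite, and equals $\I$ inside the ball. Test \eqref{H} with $\pi(M_n-W)$ and use \eqref{L1} and \eqref{Dn}:
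\[
c\int_{\{|M_n-W|<\delta\}}|\nabla(M_n-W)|^2\le C\delta-\int_{Q_T}\xi(\phi_n)\nabla W:\nabla\pi(M_n-W).
\]
Since $\nabla\pi(M_n-W)\rightharpoonup\nabla\pi(M-W)$ in $L^2(Q_T)$, it follows that
\begin{equation}\label{trunc}
\limsup_{n\to\infty}\int_{\{|M_n-W|<\delta\}}|\nabla(M_n-W)|^2\le C\delta+C\|\nabla(M-W)\|_{L^2(Q_T)}.
\end{equation}

Now write
\[
F_n=(1-\Pi)F_n-\Pi\,(\nabla(M_n-W))^\top H_n+(1-\Pi)(\nabla W)^\top H_n-(\nabla W)^\top H_n,
\]
multiply by $\psi$ and integrate. The first term is controlled by \eqref{bad}. The second is controlled by \eqref{trunc} for $t\in G_n$. Its integral over the remaining times is at most $CK^{-1/2}$, by \eqref{good} and the bound on $\nabla(M_n-W)$ in $L^\infty(0,T;L^2)$. The third is at most $C\|\nabla W\|_{L^2(\{\Pi<1\})}$. The fourth converges to $-\int(\nabla W)^\top H\cdot\psi$.

As $r_0\to0$, we have $\nabla W\to\nabla M$ in $L^2(Q_T)$, while $\delta$ and the bounds in \eqref{bad} tend to zero. Letting first $n\to\infty$ and then $r_0\to0$, we find
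\[
\limsup_{n\to\infty}\Big|\int_{Q_T}(F_n-F)\cdot\psi\Big|\le CK^{-1/2}.
\]
Since $K$ is arbitrary, item (i) follows.

\subsection{Recovering the weak formulations}\label{sec:rec}
The forces are bounded in $L^2(0,T;L^1)$. So item (i) extends to all continuous test fields that vanish on $\partial\Omega$, and in particular to the fields $\psi_1$ in \eqref{weak}. All other terms in \eqref{weak} converge by \eqref{conv}.

For $\alpha>0$, we pass to the limit in \eqref{H} directly. For $\alpha=0$, test \eqref{H} with $\varphi\times M_n$. The penalty term drops out, and in the limit
\[
\int_\Omega(M\times H)\cdot\varphi=-\sum_i\int_\Omega\xi(\phi)(M\times\partial_iM)\cdot\partial_i\varphi\qquad\text{for a.e.\ }t
\]
and all $\varphi\in W^{1,2}(\Omega)$. The equation for $M$ and $|M|=1$ give $M\cdot H=0$. The choice $\varphi=M\times\psi$ then yields \eqref{H}.

To transfer Proposition~\ref{prop:slice} to the evolution we use the following observation. Let $L_n$ be bounded in $L^2(0,T)$. Suppose that, for a.e.\ $t$, the lower limit of $L_n(t)$ is nonnegative along every subsequence on which $D_n(t)$ is bounded. Then every weak limit of $L_n$ is nonnegative. Indeed, $(L_n)_-1_{\{D_n\le K\}}\to0$ a.e., and hence in $L^1$. By \eqref{Dn}, the integral of $|L_n|$ over $\{D_n>K\}$ is at most $C/K$.

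For a.e.\ $t$, every subsequence with bounded $D_n(t)$ has a further subsequence to which Proposition~\ref{prop:slice} applies. The limits of $M_n(t)$ and $\phi_n(t)$ are always $M(t)$ and $\phi(t)$. Such subsequences exist for a.e.\ $t$ by Fatou's lemma, which proves item (iii).

Let $\eta>0$. By Fatou's lemma and Section~\ref{sec:comp}, $|\phi|<1$ a.e.\ and $\Psi'(\phi)\in L^2(0,T;L^1)$. For $\psi\in C^1(\overline\Omega)$, let $L_n(t)$ be the difference between $\int_\Omega\mu_n(t)\psi$ and the right hand side of \eqref{mu} evaluated at $(M(t),\phi(t))$. By Proposition~\ref{prop:slice}(b), the observation applies to $L_n$ and $-L_n$. This gives \eqref{mu} for a countable dense set of such $\psi$, and then for all $\psi\in W^{1,2}\cap L^\infty$ by approximation.

Let $\eta=0$. Define, on $\Omega$,
\[
\lambda_t=\bar\lambda_t-\xi(\phi)e_\alpha(M)\,dx,\qquad\A_t=\mathbb S_\alpha\,dx-\bar\T_t .
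\]
Each inequality in \eqref{var} is affine in $(\bar\lambda_t,\bar\T_t)$, with the remaining terms determined by $M(t)$ and $\phi(t)$. Test it with a nonnegative function in $C_c(\Omega)$ and, for the matrix inequalities, with a constant vector. Let $L_n$ be the corresponding expression with $(\E_n,\T_n)$ in place of $(\bar\lambda_t,\bar\T_t)$. Proposition~\ref{prop:slice}(c) and the observation give \eqref{var}. Next, multiply \eqref{stress} by a function in $C_c^\infty(0,T)$ and pass to the limit, using \eqref{conv} and item (i). This gives \eqref{GT}.

Finally, integrate \eqref{energy} for the $n$th solution against a nonnegative function of time. Weak lower semicontinuity, together with the definition of $\bar\lambda_t$ when $\eta=0$, gives \eqref{energy} for the limit.

\subsection{Summary of the proof}
The convergences \eqref{conv} were obtained in Section~\ref{sec:comp}, item (i) in Section~\ref{sec:F}, and items (ii) and (iii) in Section~\ref{sec:rec}. This proves Theorem~\ref{main}.

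For Corollary~\ref{cor}, take any $(\alpha_n,\eta_n)\to(0,0)$. By \cite{Mo87} there are $\phi_0^n\in W^{1,2}(\Omega)$ with values in $[\phi_-,\phi_+]$ which converge to $\phi_0$ in $L^1$ and whose mixing energies converge to $\sigma|\nabla\chi_0|(\Omega)$. The energies of $(v_0,M_0,\phi_0^n)$ converge to $E_0$. Remark~\ref{rem:ex} provides weak solutions with these data, and Theorem~\ref{main} applies to them. The limit has the prescribed initial values by \eqref{conv}. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{AGG} H. Abels, H. Garcke, G. Gr\"un, Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities, Math. Models Methods Appl. Sci. 22 (2012), 1150013.
\bibitem{AL} H. Abels, D. Lengeler, On sharp interface limits for diffuse interface models for two-phase flows, Interfaces Free Bound. 16 (2014), 395--418.
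\bibitem{AH} D. R. Adams, L. I. Hedberg, Function Spaces and Potential Theory, Springer, 1996.
\bibitem{AS} L. Ambrosio, H. M. Soner, A measure theoretic approach to higher codimension mean curvature flows, Ann. Scuola Norm. Sup. Pisa 25 (1997), 27--49.
\bibitem{BGO} L. Boccardo, T. Gallou\"et, L. Orsina, Existence and uniqueness of entropy solutions for nonlinear elliptic equations with measure data, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996), 539--551.
\bibitem{BM} L. Boccardo, F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, Nonlinear Anal. 19 (1992), 581--597.
\bibitem{BN} F. Brandt, V. Nguyen, Existence of global weak solutions for a simplified Ericksen--Leslie fluid interacting with a rigid body, arXiv:2611.20677.
\bibitem{Chen} X. Chen, Global asymptotic limit of solutions of the Cahn--Hilliard equation, J. Differential Geom. 44 (1996), 262--311.
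\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer, S. Semmes, Compensated compactness and Hardy spaces, J. Math. Pures Appl. 72 (1993), 247--286.
\bibitem{DHW} H. Du, T. Huang, C. Wang, Weak compactness of simplified nematic liquid flows in 2D, arXiv:2006.04210.
\bibitem{Ev} L. C. Evans, Partial regularity for stationary harmonic maps into spheres, Arch. Rational Mech. Anal. 116 (1991), 101--113.
\bibitem{EG} L. C. Evans, R. F. Gariepy, Measure Theory and Fine Properties of Functions, CRC Press, 1992.
\bibitem{FHM} Z. Feng, M.-C. Hong, Y. Mei, Convergence of the Ginzburg--Landau approximation for the Ericksen--Leslie system, arXiv:1804.08203.
\bibitem{Ga} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations, 2nd ed., Springer, 2011.
\bibitem{GK} H. Garcke, D. J. C. Kwak, On asymptotic limits of Cahn--Hilliard systems with elastic misfit, in: Analysis, Modeling and Simulation of Multiscale Problems, Springer, 2006, 87--111.
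\bibitem{GTr} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, Springer, 2001.
\bibitem{IW} W. Ishizuka, C. Wang, Harmonic maps from manifolds of $L^\infty$-Riemannian metrics, Calc. Var. Partial Differential Equations 32 (2008), 387--405.
\bibitem{KMS20} M. Kalousek, S. Mitra, A. Schl\"omerkemper, Global existence of weak solutions to a diffuse interface model for magnetic fluids, arXiv:2004.09616.
\bibitem{KMS} M. Kalousek, S. Mitra, A. Schl\"omerkemper, Existence of weak solutions to a diffuse interface model involving magnetic fluids with unmatched densities, arXiv:2105.04291.
\bibitem{Ko} J. Kortum, Concentration-cancellation in the Ericksen--Leslie model, arXiv:1912.10429.
\bibitem{KW} J. Kortum, C. Wang, Existence and compactness of global weak solutions of three-dimensional axisymmetric Ericksen--Leslie system, arXiv:2403.18559.
\bibitem{LaW} S. Lanthaler, F. Weber, Global existence of weak solutions to a two-phase diffuse interface model of ferrofluids dynamics, arXiv:2507.03099.
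\bibitem{LiW} S. Li, Z. Wang, A stationary harmonic map with a nonstationary tangent map, arXiv:2610.17938.
\bibitem{LL} F.-H. Lin, C. Liu, Nonparabolic dissipative systems modeling the flow of liquid crystals, Comm. Pure Appl. Math. 48 (1995), 501--537.
\bibitem{LW} F.-H. Lin, C. Wang, Global existence of weak solutions of the nematic liquid crystal flow in dimension three, Comm. Pure Appl. Math. 69 (2016), 1532--1571; arXiv:1408.4146.
\bibitem{LSW} W. Littman, G. Stampacchia, H. F. Weinberger, Regular points for elliptic equations with discontinuous coefficients, Ann. Scuola Norm. Sup. Pisa 17 (1963), 43--77.
\bibitem{LM} S. Luckhaus, L. Modica, The Gibbs--Thompson relation within the gradient theory of phase transitions, Arch. Rational Mech. Anal. 107 (1989), 71--83.
\bibitem{Me} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.
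\bibitem{Mo85} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, Comm. Pure Appl. Math. 38 (1985), 679--684.
\bibitem{Mo87} L. Modica, The gradient theory of phase transitions and the minimal interface criterion, Arch. Rational Mech. Anal. 98 (1987), 123--142.
\bibitem{Ni} L. Nirenberg, An extended interpolation inequality, Ann. Scuola Norm. Sup. Pisa 20 (1966), 733--737.
\bibitem{St} E. M. Stein, Harmonic Analysis, Princeton University Press, 1993.
\bibitem{Zh} X. Zhang, Sharp-interface limits of the diffuse interface model for two-phase inductionless magnetohydrodynamic fluids, arXiv:2106.10433.
\end{thebibliography}

\end{document}
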